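\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\eps{\varepsilon}
\def\pt{\partial}
\def\al{\alpha}
\def\gm{\gamma}
\def\sg{\sigma}
\def\tO{\widetilde O}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the existence of stability islands
in domains of separatrix crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Hamiltonian system with one fast and one slow degree of freedom, with time scale ratio $\eps\ll1$, whose phase points pass again and again through a figure-eight separatrix of the fast motion. Neishtadt, Sim\'o, Treschev and Vasiliev showed that if the two loops have equal areas, then generically there are of order $1/\eps$ stability islands, each of volume at least of order $\eps$. We give a self-contained proof that relies neither on the improved adiabatic approximation nor on the known formulas for the jump of the action and the change of the phase. We find the return map only up to unknown constants and show that islands exist whatever these constants are. In particular, the twist hypothesis of the original theorem is not needed. Near the separatrix, our bound for the variation of the action contains a logarithm that is absent from the original statement; we show that it cannot be removed.
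\end{abstract}

\section{Introduction}

In a Hamiltonian system with one fast and one slow degree of freedom, the action of the fast motion is an adiabatic invariant \cite{AKN}. When the slow evolution carries a phase point through a separatrix of the fast system, this invariant receives a small kick that depends sensitively on the fast phase \cite{T,CET,N87}. Repeated kicks make the motion look chaotic.

Nevertheless, if the separatrix loops have equal areas, a part of this region whose measure does not tend to zero with $\eps$ is occupied by stability islands. This was discovered by Neishtadt, Sidorenko and Treschev \cite{NST} for systems depending slowly and periodically on time. The theorem for two degrees of freedom is due to Neishtadt, Sim\'o, Treschev and Vasiliev \cite{NSTV}; see also \cite{NSTV2}.

The proof in \cite{NSTV} starts from two delicate asymptotic formulas: one for the jump of the improved adiabatic invariant \cite{N87}, and one that gives, with an error $o(1)$, the phase of order $1/\eps$ gained between crossings \cite{NV}. It also needs the remainders in these formulas to stay small after differentiation. The non-degeneracy required by KAM theory is taken as a hypothesis.

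Here we prove the theorem directly from the equations of motion. The simplification comes from two observations.

First, an island has size of order $\eps$. On this scale the higher order terms of the adiabatic approximation are almost constant, and their total effect is a translation. We do not compute this translation. A first order formula for one passage along one loop then gives the return map, with its derivatives, up to a few unknown constants.

Second, the values of the constants do not matter. The limit maps always include one with a fixed point in $1:3$ resonance, and the resonant coefficient at this point cannot vanish. Hence the twist of nearby fixed points is large, and no twist hypothesis is required.

Beyond textbook facts, we quote two classical results: the isochore Morse lemma and Moser's twist theorem. Several ideas are borrowed. The overall plan, the intermediate value argument for the trace and the use of an irrational winding follow \cite{NSTV}. Splitting a turn into a passage near the saddle and a passage along a loop is the usual separatrix map construction; for slow-fast systems see Bolotin \cite{B}. The Gamma function already appears in the classical jump formulas \cite{CET,N87}. Straightening a map to a translation with summable errors imitates the construction of Fatou coordinates. The pole of the twist coefficient at the $1:3$ resonance is well known \cite{Moe,DMS}.

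\section{Formulation of the results}\label{results}

Let $H(p,q,y,x)\in C^\infty$ and $0<\eps\ll1$. We study the system
\begin{equation}\label{system}
\dot p=-H_q,\quad \dot q=H_p,\quad \dot y=-\eps H_x,\quad \dot x=\eps H_y .
\end{equation}
Write $z=(y,x)$. For each $z$ under consideration, the fast system ($\eps=0$) is supposed to have a non-degenerate saddle with two separatrix loops $l_1,l_2$ forming a figure eight. The loops bound domains $G_1,G_2$, and $G_3$ is the exterior domain. All three are filled with closed trajectories. Let $h_s(z)$ be the value of $H$ at the saddle. The function $E=H-h_s$ is negative in $G_1,G_2$ and positive in $G_3$. Assumptions A) and B) below are those of \cite{NSTV}.

\medskip
A) The domains $G_1$ and $G_2$ have the same area $S(z)$.
\medskip

Put $\Theta=S_x(h_s)_y-S_y(h_s)_x$. Fix an energy level $H=h_0$ and an index $\nu\in\{1,2\}$. The curve $\Gamma_0=\{h_s=h_0\}$ separates the domains $D_{1,2}=\{h_s>h_0\}$ and $D_3=\{h_s<h_0\}$ of the slow plane. Let $A_j(z)$ be the area enclosed by the fast trajectory of energy $h_0$ in $G_j$. The modified action $\hat I$ on the energy level is defined by $2\pi\hat I=A_j$ in $G_j$ for $j=1,2$, by $2\pi\hat I=A_3/2$ in $G_3$, and by continuity on the separatrices.

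Let $A(z)$ be the continuous function equal to $A_\nu$ in $D_{1,2}$ and to $A_3/2$ in $D_3$. Its level lines are the trajectories of the slow (averaged) system.

\medskip
B) For $a/2\pi$ in an open interval $\Xi$, the curve $A=a$ is closed, carries no equilibria of the slow system, and meets $\Gamma_0$ at two points, where $\Theta\ne0$.
\medskip

The slow motion follows arc 1 of this curve, in $D_{1,2}$, from a point $z_-\in\Gamma_0$ to a point $z_+\in\Gamma_0$. It returns along arc 2, in $D_3$. Let $\omega$ be the frequency of the fast motion and $\tau$ the slow time. Put
\[
\Phi_k(a)=\frac{k}{2\pi}\int_{\text{arc }k}\omega\,d\tau,\qquad
\gm_k=\frac{d\Phi_k}{da},\qquad k=1,2 .
\]
We need a single generality condition.

\medskip
C) At some $a_*\in2\pi\Xi$ we have $\gm_2\ne0$, and $\gm_1/\gm_2$ is irrational.

\begin{theorem}
Assume {\rm A), B), C)}. There are constants $C_1,C_2,C_3>0$ such that, for all sufficiently small $\eps$, the domain $\{H=h_0,\ \hat I\in\Xi\}$ contains more than $C_1^{-1}/\eps$ stable periodic trajectories of \eqref{system}. Each lies in a domain (an island) that is bounded by an invariant torus and has three-dimensional volume greater than $C_2^{-1}\eps$. The islands are pairwise disjoint. For each island there is a number $I$ such that
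\begin{equation}\label{var1}
|\hat I-I|<C_3\eps
\end{equation}
at least once during every fast turn of every trajectory in it, and
\begin{equation}\label{var2}
|\hat I-I|<C_3\eps\ln\Bigl(2+\frac1{|E|+\eps}\Bigr)
\end{equation}
at all of its points.
\end{theorem}

\begin{corollary}
The islands together have volume greater than $(C_1C_2)^{-1}$.
\end{corollary}

As in \cite{NSTV}, stability means Lyapunov stability of the fixed point of the Poincar\'e map on the energy level.

{\bf Remark 1.} Hypothesis H1 of \cite{NSTV} requires $\gm_1\gm_2\neq0$ and $(\gm_1/\gm_2)'\ne0$ on an interval, so it implies C). The twist hypothesis H2 of that paper is not assumed.

{\bf Remark 2.} In \cite{NSTV} the variation of $\hat I$ in an island is stated to be $O(\eps)$ without qualification. Estimate \eqref{var2} gives this outside any fixed neighbourhood of the separatrices, and \eqref{var1} gives it from turn to turn everywhere. At the instants when the phase point lingers near the saddle, the unqualified bound fails. We show in Section \ref{sharp} that $\hat I$ then varies by an amount of order $\eps|\ln\eps|$, both on our trajectories and on those of \cite{NSTV}.

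{\bf Remark 3.} The figure-eight structure is used only near $z_\pm$. Along the rest of the arcs we need only a family of closed fast trajectories.

From now on $z_\pm$ and $\gm_k$ are taken at $a=a_*$.

\section{The adiabatic approximation}\label{approx}

We fix an integer $r\ge4$ large enough for Moser's theorem (Section \ref{islands}). The letters $c,C$ denote positive constants independent of $\eps$.

For a function $F(z)$ put $X_F=F_x\pt_y-F_y\pt_x$. Over a compact part of $D_{1,2}$ or $D_3$, the energy level is fibred by closed fast trajectories. Take a section of this fibration in $G_j$, which may depend smoothly on $\eps$. Label its points by $z$, or more generally by $z+\eps\zeta$, where $\zeta$ is bounded with all derivatives. Since $\pt A_j/\pt z=-\oint H_z\,dt$, the first return map of the section is
\begin{equation}\label{regular}
z\mapsto z+\eps X_{A_j}(z)+O(\eps^2)\quad\text{in }C^r .
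\end{equation}
This uses only smooth dependence of solutions on $\eps$ over a bounded time.

Put $X=X_A$. The field $X_{A_j}$ is the averaged slow velocity multiplied by the period $2\pi/\omega$. Therefore $\Phi_k(a)$ is the time in which the flow of $X$ traverses arc $k$.

Near $z_\pm$ we shall use coordinates $(h,\sg)$ in which $\Gamma_0=\{h=0\}$. For functions defined in a region where $c\eps\le|h|\ll1$, we write $F=\tO(\eps^mh^n)$ if
\[
|(h\pt_h)^i\pt_\sg^jF|\le C\eps^m|h|^n\,\bigl|\ln|h|\bigr|^C,\qquad i+j\le r .
\]
For instance, $\ln|h|=\tO(1)$ and $\eps=\tO(h)$. By the Leibniz and chain rules, such estimates can be multiplied and substituted into the Taylor formula of a smooth function. They are preserved under composition with a map $(h,\sg)\mapsto(h',\sg')$ if $\ln|h'/h|$ is bounded and both $\ln|h'/h|$ and $\sg'$ are $\tO(1)$. The maps and the changes of the coordinate $\sg$ in the next section are all of this kind. For the functions below that do not depend on $\eps$, the estimates hold for derivatives of every order.

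\section{Description of a passage along a separatrix loop}\label{crossing}

In this section $z$ is close to one of the points $z_\pm$.

\subsection{Coordinates near the saddle}

We use the following result of Colin de Verdi\`ere and Vey \cite{CV}.

\medskip\noindent
{\bf Isochore Morse lemma.} {\it Let a smooth function on the plane have a non-degenerate saddle and depend smoothly on parameters. Locally there are area-preserving coordinates $u,v$ in which it equals $K(uv)$, with $K'>0$. The coordinates and $K$ are smooth in all variables, including the parameters.}
\medskip

For the form with parameters see \cite[Section 1]{CVN}. The linear equation on which the proof rests is solved with any number of parameters in \cite[Section 3]{MV}.

\begin{lemma}\label{normal}
For every $N$ there are coordinates $u,v,\sg$ on the energy level near the saddle, smooth in $\eps$ up to $\eps=0$, in which, after a change of time,
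\begin{equation}\label{nf}
\dot u=u+O(\eps^N),\qquad \dot v=-v+O(\eps^N),\qquad \dot\sg=\eps+O(\eps^N).
\end{equation}
The remainders are $\eps^N$ times smooth functions. At $\eps=0$ the functions $h=uv$ and $\sg$ depend only on $z$, the ratio $E/h$ is smooth and positive, and $dh\wedge d\sg=dx\wedge dy$. In these coordinates on the slow plane, $\al(\sg)=S_\sg(0,\sg)$ has the sign of $\Theta$.
\end{lemma}

\begin{proof}
Since $\Theta\ne0$, an area-preserving change of the slow variables makes $y=h_s-h_0$. Then $\Theta=S_x$, and $H_y=1$ at the saddle. The energy level is therefore locally a graph $y=-\mathcal H(p,q,x)$. After a change of time, $\dot x=\eps$ and $p,q$ obey Hamilton's equations with Hamiltonian $\mathcal H$. Note that $\mathcal H=E$ on the energy level, and that for each $x$ the function $\mathcal H$ has a non-degenerate saddle with critical value $0$.

An $x$-dependent area-preserving change of $p,q$ adds to the Hamiltonian $\eps$ times a function generating the $x$-derivative of the change. So the Morse lemma brings the Hamiltonian to the form
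\[
K(uv,x,\eps)+\eps^nR(u,v,x,\eps)
\]
with $n=1$. To pass from $n$ to $n+1$, apply the lemma to $K+\kappa R$ with parameters $x,\eps,\kappa$, obtaining changes $\phi_\kappa$. Both $K$ and $K\circ\phi_0$ are invertible functions of $uv$. Hence $\phi_\kappa\circ\phi_0^{-1}$ also turns $K+\kappa R$ into a function of $uv$. This change is the identity at $\kappa=0$, so for $\kappa=\eps^n$ the added term is $O(\eps^{n+1})$.

Having reached $n=N$, put $\sg=\int_{x_0}^xK_h(uv,x',\eps)\,dx'$, where $K_h$ is the derivative in the first argument, and divide the vector field by $K_h$. This gives \eqref{nf}. At $\eps=0$ we have $E=-y=K(h,x,0)$ and $K(0,x,0)=0$. Thus $dh\wedge d\sg=K_h\,dh\wedge dx=dx\wedge dy$ and $\al=\Theta/K_h$.
\end{proof}

The coordinates of Lemma \ref{normal} differ by $O(\eps)$ from those for $\eps=0$. Hence the projection of the point $(u,v,\sg)$ to the slow plane has coordinates
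\begin{equation}\label{true}
\bigl(uv+O(\eps|u|+\eps|v|+\eps^2),\ \sg+O(\eps)\bigr).
\end{equation}

\subsection{The map along one loop}

Each of the four half-diagonals $|u|=|v|$ is a surface parametrized by $h=uv$ and $\sg$. A point on a half-diagonal adjacent to the outgoing branch of $l_j$ travels along $l_j$ and reaches a half-diagonal adjacent to the incoming branch. Denote this map by $P_j:(h,\sg)\mapsto(h',\sg')$. The signs of $h$ and $h'$ specify the two half-diagonals. A full turn is $P_j$ in $G_j$ for $j=1,2$, and it is $P_1\circ P_2$ or $P_2\circ P_1$ in $G_3$.

Fix a small $\rho>0$. Without the remainders in \eqref{nf}, the passage from a half-diagonal to $|u|=\rho$ is
\[
(h,\sg)\mapsto\bigl(h,\ \sg+\eps\ln\rho-\tfrac12\eps\ln|h|\bigr),
\]
and so is the passage from $|v|=\rho$ to a half-diagonal. To include the remainders, take $\vartheta=\frac12\ln|u/v|$ as the independent variable. For $|h|\ge c\eps$, the quantities $dh/d\vartheta$ and $d\sg/d\vartheta-\eps$ are $O(\eps^{N-r-1})$ in $C^r$, and $\vartheta$ runs between $0$ and $\pm(\ln\rho-\frac12\ln|h|)=O(\ln\eps)$. So for large $N$ the remainders change these passages by $O(\eps^3)$ in $C^r$.

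The passage along $l_j$ from $|u|=\rho$ to $|v|=\rho$ takes a bounded time. It is smooth in $h,\sg,\eps$, and it is the identity at $\eps=0$, since $z$ is then constant. Composing the three passages, we obtain
\begin{equation}\label{sep}
h'=h+\eps U_j+\tO(\eps^2),\qquad
\sg'=\sg+\eps V_j-\tfrac12\eps\ln|hh'|+\tO(\eps^2),
\end{equation}
with smooth functions $U_j(h,\sg)$ and $V_j(h,\sg)$. This holds wherever $|h|\ge c\eps$ and $|h+\eps U_j|\ge c\eps$, for any fixed $c$.

Put
\[
X_j=U_j\pt_h+(V_j-\ln|h|)\pt_\sg,\qquad f(h)=h-h\ln|h| .
\]
Compare \eqref{sep} with \eqref{regular} at fixed $h\ne0$. We find $X_j=X_{A_j}$ for $h<0$ and $X_1+X_2=X_{A_3}$ for $h>0$. Now $X_F=F_h\pt_\sg-F_\sg\pt_h$, and $A_1=A_2=A_3/2=S$ on $\Gamma_0$ by A). Integration in $h$ gives
\begin{equation}\label{areas}
A_j=f+g_j\quad(j=1,2),\qquad A_3/2=f+(g_1+g_2)/2,
\end{equation}
where $g_j=S(0,\sg)+\int_0^hV_j\,dh$ is smooth. We use \eqref{areas} to define these functions for both signs of $h$. It also follows that
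\begin{equation}\label{sym}
U_1(0,\sg)=U_2(0,\sg)=-\al(\sg).
\end{equation}
In particular, $Xh$ tends to $-\al$ from both sides of $\Gamma_0$. So $\al>0$ at $z_-$ and $\al<0$ at $z_+$.

A small change of the coordinate $\sg$ turns \eqref{sep} into an analogue of \eqref{regular}. Let $\mu$ be the odd function that for $t>0$ is the remainder in Stirling's formula:
\[
\mu(t)=\ln\Gamma(t)-(t-\tfrac12)\ln t+t-\tfrac12\ln2\pi .
\]
All the functions $(t\,d/dt)^i\mu$, $i\ge0$, are bounded for $|t|\ge c$. Put
\[
t=-\frac{h}{\eps\al(\sg)},\qquad \tilde\sg=\sg+\eps\mu(t).
\]
We {\it label} a point $(h,\sg)$ of a half-diagonal by the point of the slow plane with coordinates $(h,\tilde\sg)$, and regard $P_j$ as a map of labels.

\begin{lemma}\label{step}
Let $\mathcal A=f+g$ be one of the functions \eqref{areas}, and use the coordinates $w=(h,\mathcal A)$ on the slow plane. The components of $X_j$ are then smooth functions of $h,f(h),\mathcal A$. For $|t|\ge c$ and $|t+1|\ge c$,
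\begin{equation}\label{euler}
P_j(w)=w+\eps X_j(w)-(0,\eps\al J)+\tO(\eps^2).
\end{equation}
Here $J=0$ if $t(t+1)>0$, and $J=\ln(2\sin\pi\eta)$ with $\eta=t+1$ if $-1<t<0$.
\end{lemma}

\begin{proof}
Since $g_\sg=\al\neq0$ on $\Gamma_0$, the coordinate $\sg$ is a smooth function of $h$ and $\mathcal A-f(h)$. We have
\begin{equation}\label{XA}
X_j\mathcal A=-(U_j+g_\sg)\ln|h|+U_jg_h+V_jg_\sg ,
\end{equation}
and $U_j+g_\sg$ is divisible by $h$, by \eqref{sym}. This proves the first assertion. The first component of \eqref{euler} is contained in \eqref{sep}.

For the second component put $\chi=h'/h$, which is bounded away from $0$ and $\infty$. Direct calculation gives
\[
L:=\frac{f(h')-f(h)}{h'-h}=-\tfrac12\ln|hh'|+e(\chi),\qquad
e(\chi)=1-\frac{\chi+1}{2(\chi-1)}\ln|\chi| .
\]
The function $e$ is smooth for $\chi\ne0$, and $e(1)=0$. As $\chi-1=\tO(\eps/h)$, we get
\begin{equation}\label{L}
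L=-\ln|h|+\tO(\eps/h).
\end{equation}
By \eqref{sep} and \eqref{sym}, the new value of $t$ is $t'=(t+1)(1+\tO(\eps))$, and $\chi=(1+1/t)(1+\tO(\eps))$. Hence
\[
\mu(t')=\mu(t+1)+\tO(\eps),\qquad e(\chi)=e(1+1/t)+\tO(\eps).
\]
The identities $\Gamma(t+1)=t\Gamma(t)$ and $\Gamma(\eta)\Gamma(1-\eta)=\pi/\sin\pi\eta$ say exactly that
\[
\mu(t+1)-\mu(t)=1-(t+\tfrac12)\ln|1+1/t|-J=e(1+1/t)-J .
\]
Therefore $\tilde\sg'-\tilde\sg=\eps(V_j+L-J)+\tO(\eps^2)$. Expanding the smooth function $g$, we obtain
\begin{align*}
\mathcal A'-\mathcal A&=(L+g_h)(h'-h)+g_\sg(\tilde\sg'-\tilde\sg)+\tO(\eps^2)\\
&=\eps\bigl[(U_j+g_\sg)L+U_jg_h+V_jg_\sg-g_\sg J\bigr]+\tO(\eps^2).
\end{align*}
Since $U_j+g_\sg=\tO(h)$, estimate \eqref{L} allows us to replace $L$ by $-\ln|h|$. If $-1<t<0$, then $g_\sg=\al+\tO(\eps)$. Comparison with \eqref{XA} completes the proof.
\end{proof}

\section{The return map}\label{returnmap}

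\subsection{One fast turn}

The arcs with number $k$ of the curves $A=a$, for $a$ near $a_*$, fill a strip $\Pi_k$. Over $\Pi_k$ we choose a section $\Sigma_k$ of the fibration by fast trajectories, as follows. The section $\Sigma_1$ lies in $G_\nu$, and near $z_\pm$ it is the half-diagonal inside $l_\nu$. The section $\Sigma_2$ lies in $G_3$. Near $z_+$ it is the half-diagonal adjacent to the incoming branch of $l_\nu$, and near $z_-$ the one adjacent to the outgoing branch. In between we interpolate smoothly, which is possible because the fibres are circles.

Points of $\Sigma_k$ are labelled as in Section \ref{crossing} near $z_\pm$, and by their slow variables elsewhere. We join these labellings by a partition of unity at a fixed distance from $\Gamma_0$, where they differ by $O(\eps)$ with all derivatives.

Let $R_k$ be the first return map of $\Sigma_k$. On $\Pi_k$ use the coordinates $A,T$, where $T\in(0,\Phi_k(A))$ is the time along $X$ from the beginning of the arc. We claim that
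\begin{equation}\label{turn}
R_k(A,T)=(A,\ T+k\eps)+\tO(\eps^2),
\end{equation}
where away from $\Gamma_0$ the symbol $\tO$ denotes an ordinary $C^r$ estimate.

Away from $\Gamma_0$ this is \eqref{regular}. Near $\Gamma_0$ use the coordinates $w=(h,A)$. By Lemma \ref{step}, $DX_j=\tO(1)$. So one or two applications of \eqref{euler} give $R_k(w)=w+k\eps X(w)+\tO(\eps^2)$. Moreover $Xh=-\al+\tO(h)$, where $\al$ may be evaluated at the point of $\Gamma_0$ with the same value of $A$. Thus $T$ near the beginning of the arc, and $T-\Phi_k(A)$ near its end, are equal to
\begin{equation}\label{time}
\int_0^h\frac{dh}{Xh}=-\frac h\al+\tO(h^2),
\end{equation}
the integral being taken at fixed $A$. It follows that $\Phi_k$ is smooth, that $DT$ is bounded and that $D^2T=\tO(1)$. Taylor's formula and $XT=1$ now give \eqref{turn}.

Given $a$ near $a_*$, we pass to the scale $\eps$:
\[
\xi=\frac{A-a}\eps,\qquad \theta=\frac T\eps,\qquad
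\bar\theta=\frac{T-\Phi_k(A)}\eps,\qquad m=\min(\theta,-\bar\theta).
\]
We have $m\le C/\eps$ everywhere, and $m$ is comparable to $|h|/\eps$ near $\Gamma_0$. By \eqref{time}, the changes between $(\xi,\theta)$, $(\xi,\bar\theta)$ and $(\xi,h/\eps)$ have bounded derivatives. Applying $\eps\pt_h$ or $\eps\pt_A$ to the remainder in \eqref{turn} gains a factor $C/m$. Hence in the variables $(\xi,\theta)$ we have $R_k=\mathrm{id}+(0,k)+\varrho$, where
\begin{equation}\label{rho}
|\varrho|\le C\eps\,(1+|\ln\eps m|)^C,\qquad
|D\varrho|+\dots+|D^r\varrho|\le\frac{C\eps|\ln\eps|^C}{m}.
\end{equation}
This holds for $\theta\ge c$ and $\bar\theta\le-k-c$, for any fixed $c$.

\subsection{Motion between crossings}

Along an arc, the first bound in \eqref{rho} sums to $O(1)$ and the second to $o(1)$. This is why the errors produce only a translation.

\begin{lemma}\label{arc}
Let $\eps\to0$ and $a\to a_*$ along a sequence. On a subsequence there are integers $n_k=n_k(\eps,a)$ and constants $d_k,s_k^0$ with the following property. For each $i\in\ZZ$, the map $R_k^{n_k+i}$, written in the variables $(\xi,\theta)$ at the start and $(\xi,\bar\theta)$ at the end, converges to
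\[
(\xi,\theta)\mapsto(\xi+d_k,\ \theta-\gm_k\xi+s_k^0+ki).
\]
The convergence is in $C^r$ on every compact set where $\theta>0$ and the limiting value of $\bar\theta$ is negative. On such a set all intermediate iterates are, in the variables $(\xi,\theta)$, uniformly $o(1)$-close in $C^r$ to translations, and $\xi$ stays bounded.
\end{lemma}

\begin{proof}
Follow the orbit $w_n$ of the point $w_0$ with $(\xi,\theta)=(0,1)$ up to the first index $n_k$ at which $\bar\theta\ge-4$. Each step increases both $\theta$ and $\bar\theta$ by $k+o(1)$. Since powers of the logarithm are integrable,
\[
\sum_n\eps\,(1+|\ln\eps m(w_n)|)^C=O(1),\qquad \sum_n\frac1{m(w_n)}=O(|\ln\eps|).
\]
By the first estimate $\xi(w_n)$ is bounded. In particular, the orbit stays in the strip and $n_k$ exists.

Fix a large radius $b\ge1$. The function $m$ is uniformly Lipschitz. So there is a fixed $n_0>|i|$ such that, for $n_0\le n\le n_k-n_0$, we have $m\ge m(w_n)/2\ge3$ on the disc of radius $2b$ about $w_n$. Let $\delta_n$ be the maximum of $|D\varrho|+\dots+|D^r\varrho|$ on this disc. Then $\sum\delta_n=o(1)$.

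For $|w|\le b$ write $R_k^{n-n_0}(w_{n_0}+w)=w_n+w+Q_n(w)$. Then $Q_{n_0}=0$ and
\[
Q_{n+1}(w)=Q_n(w)+\varrho\bigl(w_n+w+Q_n(w)\bigr)-\varrho(w_n).
\]
As long as $\|Q_n\|_{C^r}\le1$, the chain rule gives $\|Q_{n+1}\|_{C^r}\le\|Q_n\|_{C^r}+C\delta_n$. By induction, $\|Q_n\|_{C^r}=o(1)$ up to $n=n_k-n_0$.

There remain the first $n_0$ and the last $n_0+i$ steps. For initial points in the given compact set, each of these is a translation by $(0,k)$ up to $o(1)$ in $C^r$, by \eqref{rho}. Taking $b$ large enough for this set, we obtain
\[
R_k^{n_k+i}(w)=w_{n_k}+(w-w_0)+(0,ki)+o(1).
\]
Finally, $\bar\theta=\theta-\Phi_k(a)/\eps-\gm_k\xi+o(1)$ for bounded $\xi$. It remains to choose a subsequence on which the bounded numbers $\xi(w_{n_k})$ and $\bar\theta(w_{n_k})$ converge.
\end{proof}

\subsection{The limit map}

By the choice of the sections, $P_\nu$ takes the points of $\Sigma_k$ with $-1+c\le\bar\theta\le-c$ to the beginning of the other section. Apply Lemma \ref{step} with $\mathcal A=A_\nu$. Here $h=O(\eps)$, and the following relations hold in $C^r$ in the scaled variables.

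By \eqref{time}, the new value of $\theta$ is $\eta=\bar\theta+1+o(1)$. The function $X_\nu A_\nu$ vanishes for $h<0$, so it is $\tO(h)$. Thus $A_\nu/\eps$ changes by $-\al(z_\pm)\ln(2\sin\pi\eta)+o(1)$. On $\Sigma_2$ the variable $\xi$ is defined by $A_3/2$ instead of $A_\nu$. By \eqref{areas}, the difference of these functions is smooth and vanishes at $h=0$. It therefore contributes an affine function of $\eta$, up to $o(1)$.

We combine this with Lemma \ref{arc} and rename the constants. On the part of $\Sigma_k$ where $0<\theta<1$ we write $\eta$ for $\theta$.

\begin{proposition}
Every sequence $(\eps,a)\to(0,a_*)$ has a subsequence for which there are constants $b_1,b_2,d_1,d_2$ and $s^0\in\RR^2$ with the following property. For each $s=(s_1,s_2)\in s^0+\ZZ\times2\ZZ$, the return map of $\Sigma_1\cap\{0<\theta<1\}$ converges to $M_s=M^{(2)}\circ M^{(1)}$, in $C^r$ on compact subsets of the domain of $M_s$. Here $M^{(k)}$ is defined, for $\eta,\eta'\in(0,1)$, by
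\begin{equation}\label{limit}
\eta'=\eta-\gm_k\xi+s_k,\qquad \xi'=\xi+F_k(\eta'),
\end{equation}
where
\[
F_k(\eta)=\al_k\ln\sin\pi\eta+b_k\eta+d_k,\qquad
\al_1=-\al(z_+)>0,\quad \al_2=-\al(z_-)<0 .
\]
\end{proposition}

\section{Stable stationary points}\label{solutions}

We call a fixed point of an area-preserving map a {\it twist point} if it satisfies two conditions. Its multipliers $\lambda,\bar\lambda$ lie on the unit circle, with $\lambda^n\ne1$ for $1\le n\le4$. The coefficient $\varkappa$ in its normal form $w\mapsto\lambda w+\varkappa w^2\bar w+O(|w|^4)$ is not zero.

\begin{lemma}\label{twist}
Assume {\rm C)}. For arbitrary $b_k,d_k$ and $s^0$, there is $s\in s^0+\ZZ\times2\ZZ$ such that $M_s$ has a twist point.
\end{lemma}

The set of $s\in\RR^2$ for which $M_s$ has a twist point is open. It is invariant under shifts along $(\gm_1,\gm_2)$, since these amount to shifts of $\xi$. By C), the line $\RR(\gm_1,\gm_2)$ is dense in the torus $\RR^2/(\ZZ\times2\ZZ)$. So it suffices to find a twist point for {\it one} $s\in\RR^2$, which we now do.

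\subsection{Equations for stationary points}

Let $\eta_1,\eta_2\in(0,1)$ satisfy
\begin{equation}\label{curve}
F_1(\eta_1)=-F_2(\eta_2).
\end{equation}
Then $(0,\eta_2)$ is a fixed point of $M_s$ for $s_1=\eta_1-\eta_2$ and $s_2=\eta_2-\eta_1+\gm_2F_1(\eta_1)$. With the derivatives of $F_k$ evaluated at $\eta_k$, the trace at this point is
\[
\operatorname{tr}DM_s=2-(\gm_1+\gm_2)(F_1'+F_2')+\gm_1\gm_2F_1'F_2' .
\]

The functions $F_1$ and $-F_2$ have negative second derivatives and tend to $-\infty$ at $0$ and $1$. Suppose that $\max F_1\le\max(-F_2)$; otherwise exchange the roles of $\eta_1$ and $\eta_2$ in this paragraph. For $\eta_1\in(0,1)$, let $\eta_2$ be the smallest root of \eqref{curve}. It depends continuously on $\eta_1$. As $\eta_1$ tends to $0$ or $1$, we have $F_2'\to-\infty$, while $F_1'$ tends to $+\infty$ or $-\infty$ respectively. Since $\gm_1\gm_2\ne0$, the trace takes every real value along this family.

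Hence the family contains a point with trace $-1$ that is a limit of points with trace different from $-1$. Its multipliers are $e^{\pm2\pi i/3}$. We call it the resonant point.

\subsection{Existence of twist points}

For members of the family near the resonant point, choose an eigenvector $e_0$ with eigenvalue $\lambda\approx e^{2\pi i/3}$, depending continuously on the member. Write the displacement from the fixed point as $\zeta e_0+\bar\zeta\bar e_0$. The map becomes
\[
\zeta\mapsto\lambda\zeta+\sum_{2\le j+l\le3}m_{jl}\zeta^j\bar\zeta^l+O(|\zeta|^4).
\]
If $\lambda^3\ne1$, the quadratic terms are removed by the substitution
\[
\zeta=w+\sum_{j+l=2}q_{jl}w^j\bar w^l,\qquad q_{jl}=\frac{m_{jl}}{\lambda^{j-l}-\lambda}.
\]
The coefficient of $w^2\bar w$ is then
\[
\varkappa=m_{21}+2m_{20}q_{11}+m_{11}(q_{20}+\bar q_{11})+2m_{02}\bar q_{02}
=\frac{2|m_{02}|^2}{\lambda^2-\bar\lambda}+O(1)
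\]
as $\lambda\to e^{2\pi i/3}$. Removing the other cubic terms does not change it. So if $m_{02}\ne0$ at the resonant point, all sufficiently close members with trace different from $-1$ are twist points.

It remains to check that $m_{02}\neq0$ at the resonant point. Put $e_1=DM^{(1)}e_0$ and $e_2=DM^{(2)}e_1=\lambda e_0$. Let $\beta_k$ be the $\eta$-component of $e_k$, and let $[\cdot,\cdot]$ denote the invariant form $d\xi\wedge d\eta$. By \eqref{limit}, the map $M^{(k)}$ contributes the vector $\frac12F_k''\bar\beta_k^2\,\pt_\xi$ to the coefficient of $\bar\zeta^2$. The $\zeta$-coordinate of a vector $V$ at the fixed point is $\lambda[V,\bar e_2]/[e_0,\bar e_0]$, and $[\pt_\xi,\bar e_k]=\bar\beta_k$. By invariance of the form,
\[
m_{02}=\frac{\lambda}{2[e_0,\bar e_0]}\bigl(F_1''\bar\beta_1^3+F_2''\bar\beta_2^3\bigr).
\]

The $\xi$-component of $e_{k-1}$ is $(\beta_{k-1}-\beta_k)/\gm_k$. So the relation $[e_0,\bar e_0]=[e_1,\bar e_1]\ne0$ reads
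\[
\operatorname{Im}(\beta_1\bar\beta_0)/\gm_1=\operatorname{Im}(\beta_2\bar\beta_1)/\gm_2\ne0 .
\]
Since $\beta_2=\lambda\beta_0$, the angles $\psi_k=\arg(\beta_k/\beta_{k-1})$ satisfy
\[
\frac{\sin\psi_1}{\gm_1}=\frac{\sin\psi_2}{\gm_2}\ne0,\qquad
\psi_1+\psi_2=\frac{2\pi}3\pmod{2\pi}.
\]
Suppose that $m_{02}=0$. The numbers $F_k''$ are real and non-zero, so $(\beta_2/\beta_1)^3$ is real. Then $\psi_2$, and with it $\psi_1$, is a multiple of $\pi/3$. Both sines have modulus $\sqrt3/2$, so $|\gm_1|=|\gm_2|$. This contradicts C) and proves Lemma \ref{twist}. \qed

\section{Stability islands}\label{islands}

We use Moser's twist theorem \cite{Mos,SM} in the following standard form.

\medskip\noindent
{\bf Moser's theorem.} {\it There is an integer $r$ with the following property. Let a smooth area-preserving map $M$ have a twist point, and let $\mathcal U$ be a small disc centred at it. Then there is a smaller concentric disc $\mathcal U'$ such that every smooth map that preserves a smooth area form and is sufficiently $C^r$-close to $M$ on $\mathcal U$ has a Lyapunov stable fixed point in $\mathcal U'$ and an invariant closed curve in $\mathcal U$ enclosing $\mathcal U'$.}
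\medskip

This is the small twist theorem, applied in a fixed small annulus around the point. The invariant area form supplies the intersection property. The fixed point persists as a twist point and is therefore stable.

We now prove the Theorem. Take any sequence $(\eps,a)\to(0,a_*)$, and pass to the subsequence given by the Proposition. Choose $s$ by Lemma \ref{twist}. The true return map preserves the restriction to $\Sigma_1$ of the form $dp\wedge dq+\eps^{-1}dy\wedge dx$. So, far enough along the subsequence, it has a stable fixed point inside an invariant topological disc $\mathcal D$ with $\mathcal U'\subset\mathcal D\subset\mathcal U$.

A trajectory from $\mathcal D$ has $\theta>1$ at its later visits to $\Sigma_1$, until it has gone round both arcs. It does not meet $\mathcal D$ before then. Hence the trajectories through $\mathcal D$ fill a solid torus $W$, which is bounded by an invariant torus and contains a stable periodic trajectory.

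{\bf Volume.} At least $c/\eps$ of the pairwise disjoint discs $R_1^n(\mathcal D)$ lie at a distance of order 1 from $\Gamma_0$. By Lemma \ref{arc}, each has area at least $c$ in the variables $\xi,\theta$, hence at least $c\eps^2$ in the slow variables. There the flow crosses $\Sigma_1$ with transverse speed of order 1. In a fixed short time these discs sweep out disjoint sets, each of volume at least $c\eps^2$. So $W$ has volume at least $c\eps$.

{\bf Variation of the action.} By Lemma \ref{arc}, $A=a+O(\eps)$ at the labels of all points of $W\cap\Sigma_k$. Away from $\Gamma_0$, the slow variables stay within $O(\eps)$ of the label during the next turn. So there $2\pi\hat I=a+O(\eps)$.

Near $\Gamma_0$, formula \eqref{areas} shows that $2\pi\hat I$ is $f(h)$ plus a function that is smooth in each $G_j$ up to the boundary and continuous across the separatrices. On a half-diagonal, by \eqref{true}, the coordinates $h$ and $\sg$ of the slow variables differ from those of the label by $O(\eps|h|^{1/2})$ and $O(\eps)$. Again $2\pi\hat I=a+O(\eps)$. During the next turn the differences are $O(\eps)$ and $O(\eps\ln|h|)$, so $2\pi\hat I=a+O(\eps\ln|h|)$. Here $|h|$ is taken at the label and is comparable to $|E|+\eps$. Thus, with $I=a/2\pi$ and a constant $C_3$ fixed along the subsequence, \eqref{var1} holds on $W\cap\Sigma_k$ and \eqref{var2} holds on $W$.

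{\bf Number of islands.} For a positive integer $n$, call a pair $(\eps,a)$ {\it $n$-good} if there is an island $W$ as above that has volume greater than $\eps/n$ and satisfies these two estimates with $I=a/2\pi$ and $C_3=n$. This property is preserved when $n$ increases. We have shown that every sequence $(\eps,a)\to(0,a_*)$ has a subsequence that is $n$-good for one fixed $n$.

It follows that, for some $n$, {\it all} pairs with $\eps<1/n$ and $|a-a_*|<1/n$ are $n$-good. Otherwise, choosing an exception for each $n$ would give a sequence with no such subsequence.

Fix this $n$, so large that the closed interval $|a-a_*|\le1/n$ lies in $2\pi\Xi$. For small $\eps$, choose more than $C_1^{-1}/\eps$ values of $a$ inside this interval so that the corresponding values of $I$ are $3n\eps$ apart. By \eqref{var2}, their islands lie in $\{\hat I\in\Xi\}$. If two of them had a common point, they would share a trajectory and hence a point of $\Sigma_1$. This contradicts \eqref{var1}. The Theorem and the Corollary are proved. \qed

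\section{Variation of the action near the saddle}\label{sharp}

We finish by showing that the logarithm in \eqref{var2} is necessary. Consider a trajectory that passes, near $z_\pm$, through a point where $|u|$ and $|v|$ are both of order $\sqrt\eps$. Every trajectory in our islands does so. So do the trajectories of \cite{NSTV}, which cross a principal axis of the saddle with $|E|$ of order $\eps$.

Follow the trajectory until $|u|=\eps^{1/4}$. By \eqref{nf}, the product $uv$ changes by $O(\eps^3)$, while $\sg$ increases by $\frac14\eps|\ln\eps|+O(\eps)$. By \eqref{true}, the coordinate $h$ of the slow variables changes by $O(\eps^{5/4})$, so $f(h)$ changes by $o(\eps)$. By \eqref{areas}, the increment of $\hat I$ is therefore
\[
\frac{\al(z_\pm)+o(1)}{8\pi}\,\eps|\ln\eps|,\qquad \al(z_\pm)\ne0 .
\]
Together with \eqref{var2}, this shows that the variation of $\hat I$ over a whole island is exactly of order $\eps|\ln\eps|$.

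\begin{thebibliography}{99}

\bibitem{AKN} V.I. Arnold, V.V. Kozlov, A.I. Neishtadt, {\it Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.

\bibitem{B} S.V. Bolotin, Separatrix maps in slow-fast Hamiltonian systems, {\it Proc. Steklov Inst. Math.} {\bf 322} (2023), 32--51.

\bibitem{CET} J.R. Cary, D.F. Escande, J.L. Tennyson, Adiabatic-invariant change due to separatrix crossing, {\it Phys. Rev. A} {\bf 34} (1986), 4256--4275.

\bibitem{CV} Y. Colin de Verdi\`ere, J. Vey, Le lemme de Morse isochore, {\it Topology} {\bf 18} (1979), 283--293.

\bibitem{CVN} Y. Colin de Verdi\`ere, S. V\~u Ng\d{o}c, Singular Bohr--Sommerfeld rules for 2D integrable systems, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 36} (2003), 1--55; arXiv:math/0005264.

\bibitem{DMS} H.R. Dullin, J.D. Meiss, D. Sterling, Generic twistless bifurcations, {\it Nonlinearity} {\bf 13} (2000), 203--224.

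\bibitem{MV} E. Miranda, S. V\~u Ng\d{o}c, A singular Poincar\'e lemma, {\it Int. Math. Res. Not.} (2005), no. 1, 27--45; arXiv:math/0405430.

\bibitem{Moe} R. Moeckel, Generic bifurcations of the twist coefficient, {\it Ergodic Theory Dynam. Systems} {\bf 10} (1990), 185--195.

\bibitem{Mos} J. Moser, On invariant curves of area-preserving mappings of an annulus, {\it Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.

\bibitem{N87} A.I. Neishtadt, On the change in the adiabatic invariant on crossing a separatrix in systems with two degrees of freedom, {\it J. Appl. Math. Mech.} {\bf 51} (1987), 586--592.

\bibitem{NST} A.I. Neishtadt, V.V. Sidorenko, D.V. Treschev, Stable periodic motions in the problem on passage through a separatrix, {\it Chaos} {\bf 7} (1997), 2--11.

\bibitem{NSTV} A. Neishtadt, C. Sim\'o, D. Treschev, A. Vasiliev, Stability islands in domains of separatrix crossings in slow-fast Hamiltonian systems, arXiv:math/0611468; {\it Proc. Steklov Inst. Math.} {\bf 259} (2007), 236--247. Our references are to the arXiv version.

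\bibitem{NSTV2} A. Neishtadt, C. Sim\'o, D. Treschev, A. Vasiliev, Periodic orbits and stability islands in chaotic seas created by separatrix crossings in slow-fast systems, {\it Discrete Contin. Dyn. Syst. Ser. B} {\bf 10} (2008), 621--650.

\bibitem{NV} A. Neishtadt, A. Vasiliev, Phase change between separatrix crossings in slow-fast Hamiltonian systems, {\it Nonlinearity} {\bf 18} (2005), 1393--1406.

\bibitem{SM} C.L. Siegel, J.K. Moser, {\it Lectures on Celestial Mechanics}, Springer, 1971, \S\S32--34.

\bibitem{T} A.V. Timofeev, On the constancy of an adiabatic invariant when the nature of the motion changes, {\it Sov. Phys. JETP} {\bf 48} (1978), 656--659.

\end{thebibliography}

\end{document}
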